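\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\CC}{CC}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\et}{\textup{\'et}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
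\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Discussion}[Theorem]{Discussion}
\newtheorem{NotationDiscussion}[Theorem]{Notation and Discussion}
\numberwithin{equation}{section}

\begin{document}

\title{Behrend function and sparse resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\bC^n$ be the scheme defined by general polynomials with prescribed supports. We determine the Behrend function of $X$ at every point, with no restriction on the supports, the number of equations, or the dimension of $X$. The value at the origin and the weighted Euler characteristic of $X$ are expressed through lattice indices, volumes, and mixed volumes. When every support is a single point, we recover the formulas of Polini--Sammartano--Ulrich and of Rezaee for monomial schemes. In general the components of the normal cone lie over singular varieties of resultant type, and we compute the local Euler obstructions of these varieties. We also show that generality cannot be weakened to Newton non-degeneracy.
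\end{abstract}

\maketitle

\section{Introduction}

To every scheme $X$ of finite type over $\bC$, Behrend \cite{Beh} attached a constructible function $\nu_X\colon X(\bC)\to\bZ$. If $X$ is projective and carries a symmetric obstruction theory, then
\[
\deg [X]^{\mathrm{vir}}=\chi(X,\nu_X):=\sum_{m\in\bZ} m\cdot\chi\bigl(\nu_X^{-1}(m)\bigr),
\]
which has made $\nu_X$ a basic tool of Donaldson--Thomas theory. The definition has two ingredients. The first is the multiplicities of the components of the normal cone of $X$. The second is MacPherson's local Euler obstructions \cite{Mac} of the subvarieties of $X$ over which these components lie. We call these subvarieties the \emph{centers}, since they are the centers of the Rees valuations of the ideal of $X$.

There are few schemes for which both ingredients are known. For a critical locus, $\nu_X$ is given by the Euler characteristic of the Milnor fiber \cite{Beh}. Graffeo and Ricolfi \cite{GR} treated several families of fat points in the plane. Polini, Sammartano, and Ulrich \cite[Theorem 4.13]{PSU} computed $\nu_X$ for every zero-dimensional monomial ideal, as a sum of lattice indices over the compact facets of the Newton polyhedron. They also found the multiplicities for monomial ideals of any dimension \cite[Corollary 4.17]{PSU}. Rezaee \cite{Rez} independently treated monomial schemes of any dimension. For an arbitrary ideal she gives a quotient formula, which takes as input the degrees of the primary components of the normal cone and the Euler obstructions of the centers. For fat points and for monomial schemes the centers are smooth, so the second ingredient is trivial.

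In this paper each monomial generator is replaced by a general polynomial with arbitrary support, and the dimension is unrestricted. The centers are then singular, and they need not be defined by initial forms of the generators. We compute both ingredients.

\subsection*{Main results}
Fix nonempty finite sets $A_1,\ldots,A_r\subset\bN^n$. Let $f_j\in R=\bC[x_1,\ldots,x_n]$ be a polynomial with support $A_j$, and let $X=\Spec R/(f_1,\ldots,f_r)$. The word \emph{general} means that the coefficients lie in a dense Zariski open set depending only on the supports.

The role of the facets of the Newton polyhedron is played by a finite set of \emph{admissible weights} $w\in\bQ_{\ge0}^n$. To each of them we attach a positive integer $m(w)$, built from lattice indices and mixed volumes (Notation and Discussion \ref{Dadm}). We also attach a polyhedral cone, with set of faces $\cF_w$ (Notation and Discussion \ref{Dcone}). A face $\Gamma\in\cF_w$ carries a normalized volume $\Vol(\Gamma)$, a set of indices $U(\Gamma)\subset\{1,\ldots,n\}$, and an integer $\kappa(\Gamma)$ obtained from a triangular system of linear equations. All of these depend only on the supports. Theorem \ref{Main} states that, for general coefficients,
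\begin{align*}
\nu_X(0)&=\sum_w m(w)\sum_{\Gamma\in\cF_w,\ U(\Gamma)=\emptyset}\kappa(\Gamma)\Vol(\Gamma),\\
\chi(X,\nu_X)&=\sum_w m(w)\sum_{\Gamma\in\cF_w}\kappa(\Gamma)\Vol(\Gamma).
\end{align*}
It also gives $\nu_X(p)$ at every other point $p$. There the volumes are replaced by Euler characteristics of explicit hypersurfaces that depend on $p$.

The monomial formulas of \cite{PSU,Rez} are the case $|A_1|=\cdots=|A_r|=1$ (Corollary \ref{CorMonomial}). The theorem also covers products and powers of ideals generated by general polynomials (Remark \ref{RemProducts}). It holds with no generality assumption for ideals generated by monomials and by binomials with linearly independent exponent differences (Corollary \ref{CorAll}).

\subsection*{The Euler obstruction of the centers}
A center arises by eliminating variables from a system of initial forms, so it is a component of the pullback of a sparse resultant variety. By the Cayley trick \cite{GKZ}, such a pullback is a slice of the dual of a toric variety. This leads to a formula for its Euler obstruction (Theorem \ref{ThmEu}), which may be useful elsewhere.

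The argument draws on the duality theory of Brylinski \cite{Bry} and Ernstr\"om \cite{Ern}, and on the formula of Matsui and Takeuchi \cite{MT} for the Euler obstruction of a toric variety; see also the work of Esterov \cite{Est}. For the multiplicities we use Khovanskii's toric resolutions and irreducibility theorem \cite{Kho77,Kho16}, and the theory of consistent sparse systems due to Sturmfels \cite{Stu}, D'Andrea--Sombra \cite{DS}, and Monin \cite{Mon}.

\subsection*{Two ways of counting components}
In positive dimension, a component of the normal cone may split after an \'etale base change. As a result, the defining formula for $\nu_X$, read literally, is not always \'etale local (Example \ref{ExEtale}). Counting components geometrically gives an \'etale local function $\nu_X^{\et}$. We prove our formulas for both functions; only the integer $m(w)$ changes.

\subsection*{The role of generality}
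We do not obtain a closed formula for arbitrary coefficients. The natural hope is that the formula persists for all Newton non-degenerate systems, as formulas in terms of Newton polyhedra usually do. This is false, already for two binomials and a monomial in two variables (Example \ref{ExNondeg}). What does hold for all non-degenerate systems is our description of the normal cone (Theorem \ref{ThmCone}).

\subsection*{Organization of the paper}
Section \ref{SecBehrend} describes the normal cone of a non-degenerate system. Section \ref{SecMult} computes the multiplicities, and Section \ref{SecEu} the Euler obstructions. Section \ref{SecMain} contains the main theorem, its consequences, and examples.

\section{The Behrend function}\label{SecBehrend}

The goal of this section is Theorem \ref{ThmCone}, which parametrizes the components of the normal cone by zero sets of initial forms.

Throughout, $I=(f_1,\ldots,f_r)\subset R$ with all $f_j\ne0$, and $X=\Spec R/I$. We write $G=\mathrm{gr}_I(R)$ and let $C=\Spec G\subset\bC^n\times\bC^r$ be the normal cone. For an irreducible variety $Z$ we set $\eu_Z=(-1)^{\dim Z}\Eu_Z$, and for a reducible one we sum over the components. Functions on closed subsets are extended by zero. For $U\subset\{1,\ldots,n\}$, the coordinate subspace $\bC^U\subset\bC^n$ has torus $T^U$, and $T=(\bC^*)^n$.

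For a minimal prime $\fP$ of $G$, let $Z_\fP=V(\fP\cap R)$ be its center. The Behrend function is defined in \cite[Section 1]{Beh} by
\begin{equation}\label{EqDef}
\nu_X=\sum_{\fP}\lambda(G_\fP)\,\eu_{Z_\fP},
\end{equation}
where $\lambda$ denotes length. This is also the definition used in \cite{PSU,Rez}.

\begin{Discussion}\label{Detale}
Let $n_\fP$ be the number of irreducible components of a general fiber of $V(\fP)\to Z_\fP$. After an \'etale base change, $V(\fP)$ may split into $n_\fP$ components with the same center. The geometric generic fiber is unaffected by such a base change, so the \'etale local version of \eqref{EqDef} is
\[
\nu_X^{\et}=\sum_{\fP}n_\fP\,\lambda(G_\fP)\,\eu_{Z_\fP}.
\]
The two functions agree if $\dim X=0$. They also agree for critical loci, where the components of $C$ are conormal varieties.
\end{Discussion}

\begin{Notation}\label{Nw}
Let $A_j$ be the support of $f_j$. For $w\in\bQ_{\ge0}^n$, let $h_j(w)$ be the minimum of $\langle w,-\rangle$ on $A_j$. Let $A_j^w\subset A_j$ be the set where the minimum is attained, and $f_j^w$ the sum of the corresponding terms of $f_j$. Set
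\[
S=\{i \mid w_i=0\},\qquad J=\{j\mid h_j(w)<1\},\qquad K=\{k\mid h_k(w)=1\},
\]
and $V_w=\{x\in T\mid f_j^w(x)=0\text{ for all }j\in J\}$. Consider the maps
\[
\pi_w\colon V_w\to\bC^S,\ \ x\mapsto (x_i)_{i\in S},
\qquad
\psi_w\colon V_w\to\bC^S\times\bC^K,\ \ x\mapsto\bigl(\pi_w(x),(f_k^w(x))_{k\in K}\bigr).
\]
Let $Z_w\subset\bC^S$ be the closure of $\pi_w(V_w)$. Finally, let
\[
\phi_w=\psi_w\times\mathrm{id}\colon V_w\times\bC^J\longrightarrow\bC^S\times\bC^{K}\times\bC^J\subset\bC^n\times\bC^r.
\]
\end{Notation}

The system $f_1,\ldots,f_r$ is \emph{non-degenerate} if, for every $w\in\bQ^n_{\ge0}$ and every $H\subset\{1,\ldots,r\}$, the differentials $df_j^w$, $j\in H$, are linearly independent at each common zero in $T$ of the $f_j^w$, $j\in H$. By Bertini's theorem, general polynomials with given supports are non-degenerate. In this case $V_w$ is empty or smooth of dimension $n-|J|$.

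For a morphism $\phi$ on an irreducible variety $W$, let $\deg\phi$ be its degree onto the image if $\phi$ is generically finite, and $0$ otherwise. We write $\phi_*[W]=\deg\phi\cdot[\overline{\phi(W)}]$ and extend this linearly.

\begin{Theorem}\label{ThmCone}
If $f_1,\ldots,f_r$ is non-degenerate, then
\[
[C]=\sum_{w\in\bQ^n_{\ge0}}(\phi_w)_*[V_w\times\bC^J],
\]
and only finitely many terms are nonzero. Consequently
\[
\nu_X=\sum_w\sum_W\deg(\psi_w|_W)\,\eu_{\overline{\pi_w(W)}}\,,
\]
where $W$ ranges over the components of $V_w$. To obtain $\nu_X^{\et}$, replace $\deg(\psi_w|_W)$ by $\sum_{W'}\deg(\psi_w|_{W'})$, where $W'$ ranges over the components of a general fiber of $\pi_w|_W$.
\end{Theorem}

\begin{proof}
Consider the spectrum of the extended Rees ring,
\[
M=\Spec R[t,f_1/t,\ldots,f_r/t]\subset\bC^n\times\bC^r\times\bC,
\]
with coordinates $(x,u,t)$. It is integral, and $C$ is the divisor of $t$ on $M$. Its intersection $M^\circ$ with the torus $\mathbb T=(\bC^*)^{n+r+1}$ is dense, and is defined by the polynomials $F_j=f_j-tu_j$.

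Let $\rho=(\omega,\tau,D)\in\bN^n\times\bN^r\times\bN$. The initial form $F_j^\rho$ is
\[
f_j^\omega,\qquad f_j^\omega-tu_j,\qquad\text{or}\qquad -tu_j,
\]
according as $h_j(\omega)$ is less than, equal to, or greater than $D+\tau_j$. The variable $u_j$ occurs only in $F_j$. Hence the hypothesis implies that the $dF_j^\rho$ are independent at every common zero of the $F_j^\rho$ in $\mathbb T$.

Choose a unimodular subdivision $\Sigma$ of the positive orthant that refines the normal fans of the Newton polyhedra of the $F_j$. By \cite{Kho77}, the closure $\widetilde M$ of $M^\circ$ in the toric variety of $\Sigma$ is smooth and transversal to all orbits. Moreover, if $\rho$ is the primitive generator of a ray of $\Sigma$, then $\widetilde M$ meets the orbit $O_\rho=\mathbb T/\rho(\bC^*)$ in the zero set of the $F_j^\rho$. The function $t$ has order $D$ along this intersection. The map $\sigma\colon\widetilde M\to M$ is proper and birational, so \cite[Proposition 1.4]{Ful} gives
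\[
[C]=\sum_{\rho}D\cdot\sigma_*[\widetilde M\cap O_\rho].
\]

Let $D>0$. The subtorus $\{t=1\}$ of $\mathbb T$ is an \'etale cover of $O_\rho$ of degree $D$. The term indexed by $\rho$ is therefore the pushforward of
\[
Q_\rho=\{(x,u)\in(\bC^*)^{n+r}\mid F_j^\rho(x,u,1)=0\text{ for all }j\}
\]
under the map that replaces each coordinate of positive weight by $0$.

If $h_j(\omega)>D+\tau_j$ for some $j$, then $Q_\rho$ is empty. If $h_j(\omega)<D+\tau_j$ and $\tau_j>0$, then $u_j$ is unconstrained on $Q_\rho$ and is forgotten by the map, so the pushforward is zero. Thus only the rays with
\[
\tau_j=\max\{0,h_j(\omega)-D\}\quad\text{for all }j
\]
contribute. Rays of this form correspond bijectively to the vectors $w=\omega/D\in\bQ^n_{\ge0}$. For such a ray the equations of $Q_\rho$ are $f_j^w=0$ for $j\in J$ and $u_j=f_j^w$ for $j\notin J$. This identifies $Q_\rho$ with an open subset of $V_w\times\bC^J$, and the map with $\phi_w$. The open subset is dense: by non-degeneracy, no $f_j^w$ with $j\notin J$ vanishes on a component of $V_w$.

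This proves the formula for $[C]$ with the sum restricted to those $w$ whose ray belongs to $\Sigma$. Any other ray occurs in some refinement of $\Sigma$. All terms are effective and the total does not change, so the remaining terms are zero.

If $\deg(\psi_w|_W)>0$, then $\overline{\psi_w(W)}\times\bC^J$ is a component $V(\fP)$ of $C$ with center $\overline{\pi_w(W)}$. This gives the formula for $\nu_X$. For a general point $z$ of the center, the fibers over $z$ satisfy
\[
(\psi_w)_*[W_z]=\deg(\psi_w|_W)\cdot\bigl[\overline{\psi_w(W)}_z\bigr].
\]
Adding the coefficients on each side yields $\sum_{W'}\deg(\psi_w|_{W'})=n_\fP\deg(\psi_w|_W)$, which is the last assertion.
\end{proof}

\section{Sparse systems with a common zero}\label{SecMult}

We now compute the degrees in Theorem \ref{ThmCone} for general coefficients. The fibers of $\pi_w$ and $\psi_w$ through a general point are defined by sparse systems that are general among those having a solution, so we begin with such systems.

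\begin{NotationDiscussion}\label{DN}
Let $\Lambda$ be a lattice and $T_\Lambda$ the torus with character lattice $\Lambda$. For a sublattice $L$, let $L^\perp\subset T_\Lambda$ be the subgroup on which all characters in $L$ are trivial. Let $\cB=(B_j)_{j\in E}$ be a finite family of nonempty finite subsets of $\Lambda$. For $H\subset E$, let $L_H$ be the lattice generated by the differences $b-b'$ with $b,b'\in B_j$ and $j\in H$, and let $\overline L_H$ be its saturation in $\Lambda$. The \emph{defect} of $H$ is
\[
\delta(H)=\rank L_H-|H|.
\]
The function $\delta$ is submodular. Hence the sets on which it attains its minimum include a smallest one $H_0=H_0(\cB)$ and a largest one $H_1=H_1(\cB)$. Define
\[
d(\cB)=\rank\Lambda-|E|-\delta(H_0),
\qquad
N(\cB)=[\overline L_{H_0}:L_{H_0}]\cdot\MV(B_j\mid j\in H_1\setminus H_0).
\]
The mixed volume is that of the convex hulls of the images of the $B_j$, translated into the lattice $\overline L_{H_1}/\overline L_{H_0}$ of rank $|H_1\setminus H_0|$. It is normalized to be $1$ on standard simplices, and the empty mixed volume is $1$. For a subfamily $\cB'$ of $\cB$, we denote by $\cB/\cB'$ the image of the whole family $\cB$ in $\Lambda/\overline L_{H_1(\cB')}$.

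Let $\bC^{B}$ be the space of Laurent polynomials with exponents in $B$. We use the following facts about a general system $g\in\prod_j\bC^{B_j}$ and its zero set $V(g)\subset T_\Lambda$; see \cite{Ber,Kho16}.
\begin{enumerate}[(i)]
\item $V(g)\neq\emptyset$ if and only if $\delta\ge0$, and then $V(g)$ has pure codimension $|E|$.
\item If $\delta\ge0$ and $|E|=\rank\Lambda$, then $V(g)$ consists of $\MV(\cB)$ points.
\item If $\delta(H)>0$ for all $H\ne\emptyset$, then $V(g)$ is irreducible.
\end{enumerate}
A system $g$ is \emph{pointed} if $1\in V(g)$. The \emph{resultant variety} $\cR(\cB)$ is the closure of the set of systems with $V(g)\ne\emptyset$.
\end{NotationDiscussion}

Parts (a) and (b) of the next result are known; see \cite{Stu,DS,Mon} together with \cite{Kho16}. We include a proof in the form we need.

\begin{Proposition}\label{PropPointed}
Let $\cB_0=(B_j)_{j\in H_0}$.
\begin{enumerate}[$(a)$]
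\item For a general pointed system $g$, the set $V(g)$ has exactly $N(\cB)$ irreducible components. They have dimension $d(\cB)$ and lie in distinct cosets of $\overline L_{H_1}^{\,\perp}$.
\item $\cR(\cB)=\cR(\cB_0)\times\prod_{j\notin H_0}\bC^{B_j}$.
\item $\cR(\cB_0)$ is the closure of the set of systems $(g_j)_{j\in H_0}$ for which $\sum_j y_jg_j$ has a critical point in $T_\Lambda\times(\bC^*)^{H_0}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The systems with a zero are the translates of the pointed ones. Thus $\cR(\cB)$ is irreducible, and a translation invariant property holds for a general member of $\cR(\cB)$ if and only if it holds for a general pointed system.

We first show that a general pointed system $(g_j)_{j\in H_0}$ has zero set $L_{H_0}^\perp$. After division by monomials, the $g_j$ are functions on the torus $T_\Lambda/L_{H_0}^\perp$, and we must see that $1$ is their only common zero there. For $H\subset H_0$, consider the points $q$ of this torus such that $q\in L_{\{j\}}^\perp$ exactly when $j\in H$. They form a set of dimension at most $\rank L_{H_0}-\rank L_H$. At such a point, $g_j(q)=0$ is a nontrivial linear condition on the pointed polynomial $g_j$ for each $j\in H_0\setminus H$. If $H\ne H_0$, then
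\[
\rank L_{H_0}-\rank L_H-|H_0\setminus H|=\delta(H_0)-\delta(H)<0,
\]
so a general pointed system has no zero in this set. For $H=H_0$ the set is $\{1\}$.

Now let $(g_j)_{j\in H_0}$ be general in $\cR(\cB_0)$, and let the other $g_j$ be general in $\bC^{B_j}$. The former cut out $[\overline L_{H_0}:L_{H_0}]$ cosets of the subtorus $\overline L_{H_0}^{\,\perp}$. On each coset the latter restrict to general polynomials, with defect function $\delta(H\cup H_0)-\delta(H_0)\ge0$. By (i) and (ii), those with $j\in H_1\setminus H_0$ cut out $\MV(B_j\mid j\in H_1\setminus H_0)>0$ cosets of $\overline L_{H_1}^{\,\perp}$. On each of these smaller cosets, the $g_j$ with $j\notin H_1$ restrict to general polynomials with defect function $\delta(H\cup H_1)-\delta(H_1)$, which is positive for $H\neq\emptyset$. By (i) and (iii) they define a nonempty irreducible variety of dimension
\[
\rank\Lambda-\rank L_{H_1}-|E\setminus H_1|=d(\cB).
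\]
In particular $V(g)\ne\emptyset$. This proves one inclusion in (b), and the other is obvious. Part (a) follows as well.

For (c), a critical point of $\sum y_jg_j$ is a common zero of the $g_j$ together with a linear relation among their differentials in which every coefficient is nonzero. It suffices to find such a relation at $1$ for a general pointed system. The differential $dg_j(1)$ is a general vector of $L_{\{j\}}\otimes\bC$. By Rado's theorem \cite{Rado}, the vectors indexed by a set $H$ span a space of dimension $|H|+\min_{H'\subset H}\delta(H')$. Every proper subset of $H_0$ has defect at least $\delta(H_0)+1$, so deleting one vector from $(dg_j(1))_{j\in H_0}$ does not lower the rank. Hence each vector occurs in some relation, and a general relation involves all of them.
\end{proof}

\begin{Corollary}\label{CorRel}
Let $g$ be a general pointed system for $\cB$, and let $g'$ be the subsystem given by a subfamily $\cB'$. The component of $V(g')$ through $1$ contains exactly $N(\cB/\cB')$ components of $V(g)$.
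\end{Corollary}

\begin{proof}
By Proposition \ref{PropPointed}(a), the components of $V(g')$ are disjoint, and the one through $1$ is the intersection of $V(g')$ with the subtorus $\overline L_{H_1(\cB')}^{\,\perp}$. The restriction of $g$ to this subtorus is a general pointed system for $\cB/\cB'$. Apply Proposition \ref{PropPointed}(a) to it.
\end{proof}

\begin{NotationDiscussion}\label{Dadm}
We return to Notation \ref{Nw}. A weight $w$ determines three families $\cB_1\subset\cB_2\subset\cB_3$ of subsets of $\bZ^n$:
\[
\cB_1=(A_j^w)_{j\in J},\qquad
\cB_2=\cB_1\sqcup(\{0,\be_i\})_{i\in S},\qquad
\cB_3=\cB_2\sqcup(A_k^w\cup\{0\})_{k\in K}.
\]
We call $w$ \emph{admissible} if $\delta\ge0$ on $\cB_1$ and $d(\cB_3)=0$. In this case we set
\[
m(w)=\frac{N(\cB_2)\,N(\cB_3/\cB_1)}{N(\cB_2/\cB_1)},
\qquad
m^{\et}(w)=N(\cB_2)\,N(\cB_3/\cB_2).
\]

The condition $d(\cB_3)=0$ says that $\rank L_H+|E\setminus H|\ge n$ for every subset $H$ of the index set $E$ of $\cB_3$. In particular $L_E$ has rank $n$. It follows that an admissible weight is a vertex of the arrangement of the hyperplanes
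\[
w_i=0,\qquad \langle w,a\rangle=1,\qquad\langle w,a-a'\rangle=0\qquad(a\ne a',\ \ a,a'\in A_j).
\]
So there are finitely many admissible weights, and they can be listed from the supports.
\end{NotationDiscussion}

\begin{Theorem}\label{ThmMult}
Let $f_1,\ldots,f_r$ be general with supports $A_1,\ldots,A_r$. For admissible $w$, the variety $Z_w$ has pure dimension $n-|J|-d(\cB_2)$. The centers are exactly the components of these varieties, and
\[
\nu_X=\sum_{w\text{ admissible}}m(w)\,\eu_{Z_w},
\qquad
\nu_X^{\et}=\sum_{w\text{ admissible}}m^{\et}(w)\,\eu_{Z_w}.
\]
\end{Theorem}

\begin{proof}
Only finitely many data $(S,J,K,(A_j^w)_j)$ occur, so we may impose generality for one $w$ at a time. By (i), $V_w$ is empty unless $\delta\ge0$ on $\cB_1$, which we now assume.

The pairs $(f,q)$, where $f$ has exponents in the given supports and $q\in V_w$, form a vector bundle $\mathcal V$ over $T$. To such a pair we associate the system
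\[
f_j^w(qx)\quad(j\in J),\qquad x_i-1\quad(i\in S),\qquad f_k^w(qx)-f_k^w(q)\quad(k\in K).
\]
Since $0\notin A_k^w$, every pointed system for $\cB_3$ arises in this way, up to rescaling the equations $x_i-1$. The zero sets of the subsystems indexed by $\cB_1,\cB_2,\cB_3$ are the translates by $q^{-1}$ of
\[
V_w\ \supset\ \pi_w^{-1}(\pi_w(q))\ \supset\ \psi_w^{-1}(\psi_w(q)).
\]
Thus Proposition \ref{PropPointed}(a) and Corollary \ref{CorRel} apply to these three sets for all $(f,q)$ in a dense open subset of $\mathcal V$. As $\mathcal V$ is irreducible, for general $f$ this open set meets every component $W$ of $V_w$. For a general point $q\in W$ we conclude the following.
\begin{enumerate}[(1)]
\item The fiber $\pi_w^{-1}(\pi_w(q))$ has $N(\cB_2)$ components, all of dimension $d(\cB_2)$. Exactly $N(\cB_2/\cB_1)$ of them lie in $W$.
\item The fiber $\psi_w^{-1}(\psi_w(q))$ has pure dimension $d(\cB_3)$. Hence $\psi_w|_W$ is generically finite if and only if $w$ is admissible.
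\item If $w$ is admissible, then $\psi_w$ has degree $N(\cB_3/\cB_1)$ on $W$. It has degree $N(\cB_3/\cB_2)$ on the component of $\pi_w^{-1}(\pi_w(q))$ through $q$.
\end{enumerate}

Let $w$ be admissible. By (1), all the varieties $\overline{\pi_w(W)}$ have dimension $n-|J|-d(\cB_2)$, so they are the components of $Z_w$. Fix one of them, say $Z'$, and a general point $z\in Z'$. Each component of $\pi_w^{-1}(z)$ lies in a unique $W$, this $W$ dominates $Z'$, and the component contains a point $q$ for which (1)--(3) hold. By (1), the number of $W$ dominating $Z'$ is therefore $N(\cB_2)/N(\cB_2/\cB_1)$.

By (3) and Theorem \ref{ThmCone}, the weight $w$ contributes $m(w)\eu_{Z'}$ to $\nu_X$. Each of the $N(\cB_2)$ components of $\pi_w^{-1}(z)$ contributes $N(\cB_3/\cB_2)\eu_{Z'}$ to $\nu_X^{\et}$, for a total of $m^{\et}(w)\eu_{Z'}$.
\end{proof}

\section{The Euler obstruction of the centers}\label{SecEu}

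It remains to compute $\eu_{Z_w}$. We first express the Euler obstruction of a general slice of a dual variety as an integral with respect to the Euler characteristic. We then exhibit $Z_w$ as such a slice for a toric variety.

\begin{Discussion}\label{DCC}
For a subvariety $Y$ of a smooth variety $M$, let $T_Y^*M$ be its conormal variety. The rule $\CC(\eu_Y)=[T^*_YM]$ defines an isomorphism from constructible functions on $M$ to conic Lagrangian cycles on $T^*M$. We need two standard properties; see \cite{Sab,Ken} and \cite[Chapter IX]{KS}.
\begin{enumerate}[(1)]
\item Let $Q\subset M$ be smooth and transversal to a Whitney stratification of $Y$. Then $\Eu_{Y\cap Q}=\Eu_Y|_Q$, and $T^*_{Y\cap Q}M$ is the fiberwise sum of $T_Y^*M$ and $T^*_QM$.
\item Let $M=\bP^\ell\times B$, and let $\beta$ be the function on $B$ obtained by integrating $\alpha$ along $\bP^\ell$. Then $\CC(\beta)$ is obtained by intersecting $\CC(\alpha)$ with $\bP^\ell\times T^*B\subset T^*M$ and pushing forward to $T^*B$.
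\end{enumerate}
\end{Discussion}

The next lemma is a form of Brylinski's theorem that the Fourier transform preserves characteristic cycles \cite[7.25]{Bry}; compare \cite{Ern}. We need it with parameters, and we give a proof. Write $(x,\xi;\eta,\zeta)$ for the coordinates on $T^*(\bC^s\times\bC^\ell)$, where $\eta$ is dual to $x$ and $\zeta$ is dual to $\xi$.

\begin{Lemma}\label{LemFourier}
Let $Y\subset\bC^s\times\bC^\ell$ be an irreducible closed subvariety that is stable under scaling of $\xi$. Let $Y^\vee$ be the closure of the image of its conormal variety $T^*_Y$ under the projection to $(x,\zeta)$. For general $c\in\bC^\ell$, the variety $Z=\{x\mid(x,c)\in Y^\vee\}$ satisfies
\[
\eu_Z(x)=\int_{c\cdot\xi=0}\eu_Y(x,\xi)\,d\chi-\int_{c\cdot\xi=1}\eu_Y(x,\xi)\,d\chi
\qquad\text{for all }x\in\bC^s.
\]
\end{Lemma}

\begin{proof}
We may assume $\ell>0$. Denote the right-hand side by $\gamma(x)$. Let $\overline Y$ be the closure of $Y$ in $\bC^s\times\bP^\ell$, and let $\xi_0=0$ be the hyperplane at infinity. Choose a Whitney stratification of $\overline Y$ in which the part at infinity is a union of strata. Consider the hypersurface
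\[
Q=\{c\cdot\xi=t\xi_0\}\subset\bC^s\times\bP^\ell\times\bC,
\]
where $t$ is the last coordinate. It is transversal to the strata of $\overline Y\times\bC$. At infinity this follows from Bertini's theorem, and elsewhere it holds because $Q$ is a graph.

Set $\widetilde Y=Q\cap(\overline Y\times\bC)$. Its part at finite distance is the graph of $c\cdot\xi$ on $Y$. By \ref{DCC}(1), at infinity the function $\eu_{\widetilde Y}$ is independent of $t$, and all conormal covectors of $\widetilde Y$ have zero $dt$-component. Let $\beta(x,t)$ be the integral of $\eu_{\widetilde Y}$ along $\bP^\ell$. Since $Y$ is stable under scaling,
\[
\beta(x,t)=\beta(x,1)+\gamma(x)\cdot\mathbf 1_{\{t=0\}}.
\]
Let $\tau$ be the coordinate dual to $t$. On the open set $\tau\ne0$ we get $\CC(\beta)=\CC(\gamma)\times[T_0^*\bC]$.

We compute the same cycle by \ref{DCC}(2). The points at infinity do not contribute where $\tau\neq0$. The conormal variety of the graph consists of the covectors
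\[
\eta\,dx+(\zeta-\tau c)\,d\xi+\tau\,dt\qquad\text{with }(x,\xi;\eta,\zeta)\in T_Y^*,
\]
so we must intersect with $\zeta=\tau c$. Let $\mathcal L_c$ be the fiber over $c$ of the map $\zeta\colon T_Y^*\to\bC^\ell$. Rescaling covectors identifies the intersection with $\mathcal L_c\times\bC^*$. By generic smoothness, $\mathcal L_c$ is empty or of pure dimension $s$, and the intersection is generically transversal. Setting $\tau=1$, we find that $\CC(\gamma)$ is the pushforward of $[\mathcal L_c]$ under the projection to $(x;\eta)$.

The symplectic map $(x,\xi;\eta,\zeta)\mapsto(x,\zeta;\eta,-\xi)$ carries $T_Y^*$ to an irreducible Lagrangian variety. This variety is conic because $Y$ is stable under scaling, so it is the conormal variety of $Y^\vee$. As $c$ is general, a dense subset of $\mathcal L_c$ lies over points at which $Y^\vee$ is smooth and transversal to $\bC^s\times\{c\}$. At such a point the conormal space of $Y^\vee$ projects isomorphically onto that of $Z$. Hence $\CC(\gamma)=[T_Z^*\bC^s]$, that is, $\gamma=\eu_Z$.
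\end{proof}

\begin{NotationDiscussion}\label{Dcone}
Let $w$ be admissible. Let $\cB=(B_j)_{j\in J}$ be the image of $\cB_1$ in $\bZ^n/\bZ^S$, and put $H=H_0(\cB)$. Define subsets of $\bZ^n\times\bZ^H$ by
\[
\cA_w=\{(a,\be_j)\mid j\in H,\ a\in A_j^w\},
\qquad
\cC_w=\cA_w\cup\{(\be_i,0)\mid i\in S\}.
\]
The set $\cC_w$ defines the affine toric variety
\[
Y_w=\Spec\bC[\,x_i,\ x^ay_j\mid i\in S,\ j\in H,\ a\in A_j^w\,]\subset\bC^S\times\bC^{\cA_w}.
\]
The function $F=\sum_{j\in H}y_jf_j^w$ on $Y_w$ is the restriction of a linear form $c\cdot\xi$ on $\bC^{\cA_w}$. Here $c$ lists the coefficients of the $f_j^w$ with $j\in H$.

Let $\cF_w$ be the set of faces of the pointed cone $\bR_{\ge0}\cC_w$, including $\{0\}$ and the cone itself. For $\Gamma\in\cF_w$, let $\Lambda_\Gamma$ be the lattice generated by $\cC_w\cap\Gamma$. The corresponding orbit $O_\Gamma\subset Y_w$ is a torus with character lattice $\Lambda_\Gamma$. Set
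\[
U(\Gamma)=\{i\in S\mid(\be_i,0)\in\Gamma\}.
\]
Let $\Vol(\Gamma)$ be the $(\dim\Gamma)$-dimensional volume of $\conv(\{0\}\cup(\cA_w\cap\Gamma))$, normalized so that a unimodular simplex of $\Lambda_\Gamma$ has volume $1$. In particular $\Vol(\{0\})=1$.

For faces $\Gamma\subset\Gamma'$, let $e(\Gamma',\Gamma)$ be the multiplicity of $\overline{O_{\Gamma'}}$ along $O_\Gamma$. It has the following description \cite[Chapter 5, Theorem 3.16]{GKZ}. Put $\Lambda'=\Lambda_{\Gamma'}\cap\bR\Gamma$, and let $P$ be the image in $\Lambda_{\Gamma'}/\Lambda'$ of the monoid generated by $\cC_w\cap\Gamma'$. Then $e(\Gamma',\Gamma)$ is $[\Lambda':\Lambda_\Gamma]$ times the normalized volume of $\bR_{\ge0}P\setminus\conv(P\setminus\{0\})$, and $e(\Gamma,\Gamma)=1$. Define integers $\kappa(\Gamma)$ by $\kappa(\bR_{\ge0}\cC_w)=1$ and
\[
\sum_{\Gamma'\supseteq\Gamma}e(\Gamma',\Gamma)\,\kappa(\Gamma')=0\qquad\text{for every proper face }\Gamma.
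\]
The theorem of Matsui and Takeuchi \cite[Theorem 4.7]{MT}, applied to the affine chart $Y_w$ of the projective toric variety of $\cC_w\cup\{0\}$, states that
\begin{equation}\label{EqMT}
\eu_{Y_w}=(-1)^{\dim\Gamma}\kappa(\Gamma)\quad\text{on }O_\Gamma.
\end{equation}

Finally, for $p\in\bC^n$ let $O_\Gamma(p)$ be the fiber over $p$ of the map $O_\Gamma\to\bC^S\subset\bC^n$. It is empty unless $p\in T^{U(\Gamma)}$. Set
\[
\theta_\Gamma(p)=(-1)^{\dim\Gamma}\Bigl(\chi\bigl(O_\Gamma(p)\cap\{F=0\}\bigr)-\chi\bigl(O_\Gamma(p)\cap\{F=1\}\bigr)\Bigr).
\]
\end{NotationDiscussion}

\begin{Lemma}\label{LemDual}
For general coefficients, $Z_w=\{x\in\bC^S\mid(x,c)\in Y_w^\vee\}$.
\end{Lemma}

\begin{proof}
Let $P=\prod_{j\in J}\bC^{A_j^w}$. Let $\mathcal Z\subset\bC^S\times P$ be the closure of the set of pairs $(z,(f_j^w)_{j\in J})$ with $z\in\pi_w(V_w)$. The fiber of $\mathcal Z$ over a general point of $P$ is $Z_w$. So it suffices to prove
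\begin{equation}\label{EqDual}
\mathcal Z=Y_w^\vee\times\prod_{j\in J\setminus H}\bC^{A_j^w}.
\end{equation}

Substituting $z$ for the variables $x_i$, $i\in S$, gives a map $\sigma\colon T^S\times P\to\prod_{j\in J}\bC^{B_j}$. It is linear and surjective for each $z$. Hence it is open, and taking preimages under $\sigma$ commutes with taking closures. Therefore $\mathcal Z$ is the closure of $\sigma^{-1}(\cR(\cB))$.

The open orbit of $Y_w$ is a quotient of $T\times(\bC^*)^H$ and is smooth over $T^S$. Thus $c$ is the $\zeta$-component of a conormal covector at a point of this orbit over $z$ exactly when $F$ has a critical point on the fiber over $z$. Equivalently, $\sum_{j\in H}y_jg_j$ has a critical point in the torus, where $g_j$ is obtained from $f_j^w$ by substituting $z$. By Proposition \ref{PropPointed}(c) and (b), the right-hand side of \eqref{EqDual} is also the closure of $\sigma^{-1}(\cR(\cB))$.
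\end{proof}

\begin{Theorem}\label{ThmEu}
Let $w$ be admissible and let the coefficients be general. Then
\[
\eu_{Z_w}=\sum_{\Gamma\in\cF_w}\kappa(\Gamma)\,\theta_\Gamma .
\]
The function $\theta_\Gamma$ vanishes outside $T^{U(\Gamma)}$, and $\int\theta_\Gamma\,d\chi=\Vol(\Gamma)$. In particular,
\[
\eu_{Z_w}(0)=\sum_{\Gamma\in\cF_w,\ U(\Gamma)=\emptyset}\kappa(\Gamma)\Vol(\Gamma).
\]
\end{Theorem}

\begin{proof}
Scaling all the $y_j$ at once shows that $Y_w$ is stable under scaling of $\bC^{\cA_w}$. By Lemma \ref{LemDual}, we may apply Lemma \ref{LemFourier} with $Y=Y_w$ and $Z=Z_w$. Splitting the two integrals over the orbits and using \eqref{EqMT} gives the first formula.

By Fubini's theorem for the Euler characteristic,
\[
\int\theta_\Gamma\,d\chi=(-1)^{\dim\Gamma}\bigl(\chi(O_\Gamma\cap\{F=0\})-\chi(O_\Gamma\cap\{F=1\})\bigr).
\]
If $\cA_w\cap\Gamma=\emptyset$, then $F$ vanishes on $O_\Gamma$. The integral is then $1$ for $\Gamma=\{0\}$ and $0$ otherwise, which equals $\Vol(\Gamma)$.

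Suppose $\cA_w\cap\Gamma\ne\emptyset$. Scaling acts freely on $O_\Gamma\cap\{F=0\}$, so this set has Euler characteristic zero. Up to a scalar, $F-1$ is a general Laurent polynomial on $O_\Gamma$ with support $\{0\}\cup(\cA_w\cap\Gamma)$. By \cite{Kho78}, its zero set has Euler characteristic $(-1)^{\dim\Gamma-1}\Vol(\Gamma)$. Again the integral is $\Vol(\Gamma)$.

The last formula follows because $T^\emptyset=\{0\}$.
\end{proof}

\section{The Behrend function of a sparse ideal}\label{SecMain}

We can now state the main result.

\begin{Theorem}\label{Main}
Let $A_1,\ldots,A_r\subset\bN^n$ be nonempty finite sets, let $f_j$ be a general polynomial with support $A_j$, and let $X=\Spec R/(f_1,\ldots,f_r)$. With notation as in $\ref{Dadm}$ and $\ref{Dcone}$, and with $w$ ranging over the admissible weights, the following hold.
\begin{enumerate}[$(a)$]
\item For every $p\in\bC^n$,
\[
\nu_X(p)=\sum_w m(w)\sum_{\Gamma\in\cF_w}\kappa(\Gamma)\,\theta_\Gamma(p).
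\]
\item For every $U\subset\{1,\ldots,n\}$,
\[
\int_{T^U}\nu_X\,d\chi=\sum_w m(w)\sum_{\Gamma\in\cF_w,\ U(\Gamma)=U}\kappa(\Gamma)\Vol(\Gamma).
\]
For $U=\emptyset$ this is $\nu_X(0)$, and the sum over all $U$ is $\chi(X,\nu_X)$.
\end{enumerate}
The same formulas hold for $\nu_X^{\et}$, with $m^{\et}(w)$ in place of $m(w)$.
\end{Theorem}

\begin{proof}
Substitute the formulas of Theorem \ref{ThmEu} into those of Theorem \ref{ThmMult}.
\end{proof}

\begin{Corollary}\label{CorAll}
Choose $a_j\in A_j$ for each $j$. Suppose that the vectors $a-a_j$, for $1\le j\le r$ and $a\in A_j\setminus\{a_j\}$, are linearly independent. Then Theorems $\ref{ThmMult}$ and $\ref{Main}$ hold for all nonzero coefficients.
\end{Corollary}

\begin{proof}
The statements are compatible with rescaling the variables and the generators. By hypothesis, these rescalings act transitively on the choices of nonzero coefficients.
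\end{proof}

The monomial case, due to \cite{PSU} in dimension zero and to \cite{Rez} in general, takes the following form.

\begin{Corollary}\label{CorMonomial}
Let $I=(x^{a_1},\ldots,x^{a_r})$ be a proper monomial ideal. The admissible weights are the $w$ for which $\langle w,-\rangle=1$ defines a facet of the Newton polyhedron of $I$. Let $L_w$ be the lattice generated by the $a_k$ on this facet and the $\be_i$ with $w_i=0$. Then
\[
\nu_X=\nu_X^{\et}=\sum_w(-1)^{|S|}\,[\bZ^n:L_w]\cdot\mathbf 1_{\bC^S}.
\]
\end{Corollary}

\begin{proof}
A one-point set has defect $-1$, so an admissible $w$ has $J=\emptyset$. Pointed systems for $\cB_3$ consist of multiples of $x_i-1$ and $x^{a_k}-1$, and a general one has zero set $L_w^\perp$. So $w$ is admissible exactly when $J=\emptyset$ and $\rank L_w=n$, which is the facet condition. In that case $m(w)=m^{\et}(w)=[\bZ^n:L_w]$ and $Z_w=\bC^S$.
\end{proof}

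If $I$ is zero-dimensional, then $S=\emptyset$. Let $v$ be the Rees valuation of the facet, viewed as a primitive linear form on $\bZ^n$. It maps $L_w$ onto $v(I)\bZ$, and the kernel of this map is generated by the differences of the $a_k$. Hence $[\bZ^n:L_w]$ is $v(I)$ times the greatest common divisor of the minors of size $n-1$ of the matrix of these differences. This is the summand in \cite[Theorem 4.13]{PSU}.

\begin{Remark}\label{RemProducts}
Let $\mathfrak a\subset R[z_1,\ldots,z_r]$ be a monomial ideal, and let $I'\subset R$ be its image under $z_j\mapsto f_j$. Then
\[
R/I'\cong R[z_1,\ldots,z_r]/(\mathfrak a,\ z_1-f_1,\ldots,z_r-f_r),
\]
and the generators on the right are general for their supports, up to scalars. The Behrend function does not depend on the embedding. Theorem \ref{Main} thus applies to every ideal generated by monomials in the $x_i$ and the $f_j$. This includes all products of powers of ideals generated by subsets of the $f_j$.
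\end{Remark}

The first example is a critical locus, so the result can be checked independently.

\begin{Example}\label{ExCusp}
Let $I=(x_1^2+x_2^3,\ x_1x_3,\ x_2^2x_3)$, the Jacobian ideal of $x_3(x_1^2+x_2^3)$. Corollary \ref{CorAll} applies. An admissible weight gives both monomials value at least $1$, and satisfies $|S|+|J|+|K|\ge3$. This leaves three weights:
\[
\begin{array}{c|c|c}
w & m(w) & Z_w\\ \hline
(2/3,1/3,1/3) & 3 & \{0\}\\
(1,1/2,0) & 2 & \text{the $x_3$-axis}\\
(0,0,1) & 1 & V(x_1^2+x_2^3,\,x_3)
\end{array}
\]
For the last one, $Y_w$ is the hypersurface $\xi_1x_2^3=\xi_2x_1^2$ in $\bC^4$. The faces with $U(\Gamma)=\emptyset$ are the cone spanned by the exponents of $\xi_1$ and $\xi_2$, its two rays, and $\{0\}$. Each has volume $1$, and the multiplicities of $Y_w$ along the corresponding orbits are $2,3,2,3$. The recursion gives $\kappa=-2,0,1,-1$, with sum $-2$. Therefore
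\[
\nu_X(0)=3\cdot1+2\cdot(-1)+1\cdot(-2)=-1.
\]
The Milnor fiber $x_3(x_1^2+x_2^3)=1$ is the complement of a cuspidal curve in $\bC^2$ and has Euler characteristic $0$. Behrend's formula for critical loci gives $(-1)^3(1-0)=-1$, in agreement.
\end{Example}

Resultants appear as centers in very small cases.

\begin{Example}\label{ExDet}
Let $f_1,f_2$ be general bilinear forms in $x_1,\ldots,x_4$ and $z_1,z_2$, and let $I=(f_1,f_2)+(z_1,z_2)^\ell$ with $\ell\ge2$. An admissible weight is constant on each of the two groups of variables, since otherwise some variable would not occur in $\cB_3$. It vanishes on the $x_i$: otherwise, taking for $H$ the monomial generators gives $\rank L_H+|E\setminus H|\le4<6$. Its value on $z_1,z_2$ is then $1$ or $1/\ell$.

In the first case $m(w)=1$ and $Z_w=\bC^4$. In the second case $m(w)=\ell$ and $Z_w$ is the quadric cone $\det(\partial f_j/\partial z_k)=0$ in $\bC^4$, whose Euler obstruction at the vertex is $2$. Hence $\nu_X(0)=1-2\ell$.
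\end{Example}

Next we show that the distinction made in Discussion \ref{Detale} is real.

\begin{Example}\label{ExEtale}
Let $I=(x_2^2-x_1x_3^2)+(x_2,x_3)^3$ and $p=(1,0,0)$. The only admissible weight with $w_1=0$ is $w=(0,1/3,1/3)$, and $Z_w$ is the $x_1$-axis. One finds
\[
N(\cB_2)=N(\cB_2/\cB_1)=2,\qquad N(\cB_3/\cB_1)=N(\cB_3/\cB_2)=3.
\]
Thus $\nu_X(p)=-3$ and $\nu_X^{\et}(p)=-6$. Now adjoin a square root $s$ of $x_1$ near $p$, and put $u=x_2-sx_3$ and $v=x_2+sx_3$. The ideal becomes $(uv,u^3,v^3)$, for which Corollary \ref{CorMonomial} gives the value $-6$. So \eqref{EqDef}, read literally, is not invariant under this \'etale base change.
\end{Example}

Finally, Theorem \ref{Main} does not extend to all non-degenerate systems.

\begin{Example}\label{ExNondeg}
Let $I_a=(x_1^4+ax_2^4,\ x_1^3x_2+x_1x_2^3,\ x_1^2x_2^2)$. The generators are non-degenerate for every $a\ne0,-1$. By \cite[Theorem 2.7]{PSU}, the Behrend function at the origin is $4$ times the degree of the map
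\[
s\longmapsto(s^2+as^{-2},\ s+s^{-1})
\]
onto its image. The second coordinate identifies only $s$ with $s^{-1}$, and the first coordinate does so exactly when $a=1$. The value is therefore $8$ for $a=1$ and $4$ otherwise. No formula in terms of the supports alone can hold for all non-degenerate systems.
\end{Example}

\end{document}
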